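\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Big quantum cohomology of $\PP^2$]
{The inverse of the period map for big quantum cohomology of $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milanov inverted the period map of $\PP^2$ in an unspecified neighborhood of small quantum cohomology. We show that the inverse solves a semilinear wave equation with initial value $24\log\eta$, and we extend it to all pairs of points of the upper half-plane at hyperbolic distance less than $\log 3$. It does not extend to all pairs. Near the cusp we find the exact asymptotics of the radius of convergence of Milanov's series. Finally, we prove that every monodromy invariant holomorphic function on the full period domain is a function of the quadratic invariant, so that no global inverse exists.
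\end{abstract}
\maketitle

\section{Introduction}
This paper is about the size of the domain on which the period map of the quantum cohomology of $\PP^2$ can be inverted. We first describe the general problem and what is known about it. The precise statements are in Section \ref{sec:results}.

\subsection{The ring of modular functions}\label{sec:ring}
Away from its discriminant, a semi-simple Frobenius manifold carries a second flat metric, the intersection form. The flat coordinates of this metric define a multi-valued map $Z$, the {\em period map}. Its branches are permuted by the {\em monodromy group} $W$, and its image $\Omega$ is the {\em period domain}. For the orbit space of a finite Coxeter group, the inverse of $Z$ is given by $W$-invariant polynomials (see \cite{Du1}).

Following Milanov \cite[Section 1]{Mi}, we call a $W$-invariant holomorphic function $f$ on $\Omega$ {\em modular} if $f\circ Z$ extends holomorphically across the discriminant. Such functions form a ring $\mathcal{M}(\Omega,W)$. The period map is {\em invertible} if the pullbacks of some modular functions form a coordinate system. Milanov also raises the question of when $W$ acts properly discontinuously on $\Omega$, with the Frobenius manifold as the quotient.

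\subsection{Earlier work}
Dubrovin \cite[Theorem 5.5]{Du2} proved that $W\cong\operatorname{PSL}_2(\ZZ)\times\{\pm1\}$ for $\PP^2$. He proposed to develop the invariant theory of this group in order to obtain analytic formulas for quantum cohomology. Milanov \cite{Mi} inverted the period map of small quantum cohomology in terms of Eisenstein series. For big quantum cohomology he introduced coordinates $(\tau_1,\tau_2,y)\in\HH^2\times\CC^*$, where $\HH$ is the upper half-plane, and proved that near the diagonal the inverse is given by Taylor series in $\tau_1-\tau_2$ with quasi-modular coefficients. His theorem, recalled below as Theorem \ref{t0}, gives no bound for the size of the neighborhood.

Almeida \cite{Al} used these series to construct a Landau--Ginzburg superpotential, and asked how large Milanov's domain is. Xiong and Zhou \cite{XZ} found related automorphic formulas for $\PP^n$ at a point of small quantum cohomology. We do not know of any earlier result on the domain of the inverse in the big case.

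\subsection{The wave equation}
Our starting point is to apply the Laplace operator of the intersection form to the flat coordinates of the Frobenius metric. Feigin, Valeri and Wright \cite{FVW} used this operator to relate the two systems of flat coordinates on algebraic Frobenius manifolds. For $\PP^2$ it gives a closed equation for the Novikov variable, which we integrate along hyperbolic geodesics.

The non-linear term of the equation is a third derivative of the genus-0 potential. The singularity of the potential, studied by Di Francesco and Itzykson \cite{DI}, Zinger \cite{Zi}, and Tian and Wei \cite{TW}, is therefore an obstruction to extending the inverse. A second obstruction is that the period domain is not contained in $\HH^2\times\CC^*$. This one is present on every tubular neighborhood $B_\epsilon\times\CC$ of small quantum cohomology, however thin.

\section{Quantum cohomology of $\PP^2$}
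We use the conventions of \cite{Mi}, with minor changes of notation.

\subsection{Frobenius manifold structure}
Let $H=H^*(\PP^2;\CC)$, with the Poincar\'e pairing $(\ ,\ )$ and the hyperplane class $p$. Let $t_1,t_2,t_3$ be the coordinates in the basis $\phi_i=p^{i-1}$, and let $\phi^i=\phi_{4-i}$ be the dual basis. Put
\[
Q=e^{t_2},\qquad t=t_3,\qquad G=Qt^3,\qquad
\Phi_j(x)=\sum_{d=1}^\infty \frac{d^jN_d}{(3d-1)!}\,x^d,
\]
where $N_d=1,1,12,620,87304,\dots$ is the number of rational plane curves of degree $d$ through $3d-1$ general points. The quantum product $\bullet$ is defined by the third derivatives $F_{ijk}$ of
\[
F=\tfrac12(t_1^2t_3+t_1t_2^2)+t^{-1}\Phi_0(G).
\]
The Euler field is $E=t_1\partial_1+3\partial_2-t_3\partial_3$ and the grading operator is $\theta=\operatorname{diag}(1,0,-1)$.

Let $R$ be the common radius of convergence of the $\Phi_j$. For $0<\epsilon\leq R$ put
\[
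B_\epsilon=\{(Q,t)\in\CC^*\times\CC\ |\ |Qt^3|<\epsilon\},\qquad B=B_R .
\]
The Frobenius manifold is $\CC\times B$. Unless stated otherwise $t_1=0$, and then
\begin{equation}\label{E-matrix}
E\bullet=\begin{bmatrix}0&2F_{23}&3F_{33}\\ 3&F_{22}&2F_{23}\\ -t&3&0\end{bmatrix},\qquad
F_{22}=\frac{\Phi_2(G)}{t},\qquad F_{222}=\frac{\Phi_3(G)}{t}.
\end{equation}

\subsection{The period map}
Let $X_\epsilon\subset B_\epsilon\times\CC$ be the complement of the discriminant $\det(\lambda-E\bullet)=0$, and let $X=X_R$. The period vectors $I^{(n)}_a$ ($a\in H$, $n\in\ZZ$) are multi-valued $H$-valued functions on $X$. For large $\lambda$ they are given by
\begin{equation}\label{periods}
I^{(n)}_a=\sum_{k=0}^\infty(-1)^kS_k\widetilde I^{(n+k)}_a,\qquad
\widetilde I^{(m)}_a=e^{-3p\,\partial_\lambda\partial_m}
\Big(\frac{\lambda^{\theta-m-\frac12}}{\Gamma(\theta-m+\frac12)}\Big)a,
\end{equation}
where $S_0=1$ and $(S_{k+1}\phi_i,\phi_j)=\langle\phi_i\psi^k,\phi_j\rangle_{0,2}$ is the two-point descendant correlator at $t_2p+t_3p^2$. They satisfy
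\begin{equation}\label{connection}
\begin{gathered}
\partial_\lambda I^{(n)}_a=I^{(n+1)}_a,\qquad
\partial_iI^{(n)}_a=-\phi_i\bullet I^{(n+1)}_a,\\
(\lambda-E\bullet)I^{(n+1)}_a=(\theta-n-\tfrac12)I^{(n)}_a,
\end{gathered}
\end{equation}
and the pairing $(a|b)=(I^{(0)}_a,(\lambda-E\bullet)I^{(0)}_b)$ is constant.

Let $e_1,e_2,e_3$ be the basis of $H$ denoted by $E_1,E_2,E_3$ in \cite{Mi}. We have $e_2\in\CC p+\CC p^2$ and $e_3\in\CC p^2$, and the only non-zero pairings are $(e_1|e_3)=4$ and $(e_2|e_2)=-8$. The period map is
\[
Z=(Z_1,Z_2,Z_3),\qquad Z_i=(I^{(-1)}_{e_i},1).
\]
By \eqref{connection} it is locally biholomorphic and
\begin{equation}\label{scaling}
Z(c^3Q,c^{-1}t,c\lambda)=c^{-1/2}Z(Q,t,\lambda).
\end{equation}
The period domain $\Omega(\epsilon)\subset\CC^3$ is the image of the universal cover of $X_\epsilon$.

If $z\in\CC^3$ and $z_3\neq0$, we write $z=(\tau_1\tau_2y,-(\tau_1+\tau_2)y,y)$ and put
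\[
\tau=\frac{\tau_1+\tau_2}{2},\quad \delta=\tau_1-\tau_2,\quad
v=\pi\ii\,\delta,\quad q=e^{2\pi\ii\tau},\quad D=q\partial_q .
\]
Thus $(\tau,\delta^2,y)$ are coordinates on $\{z_3\ne0\}$. The group $W$ acts by
\[
(\tau_1,\tau_2,y)\mapsto\big(g\tau_1,\,g\tau_2,\,\pm(c\tau_1+d)(c\tau_2+d)y\big),\qquad
g=\begin{bmatrix}a&b\\c&d\end{bmatrix}\in\operatorname{SL}_2(\ZZ).
\]
Put $\Omega_{\rm small}=\{\delta=0,\ \tau\in\HH\}$. Let $E_2,E_4,E_6$ be the normalized Eisenstein series and $\eta$ the Dedekind function, so that $\Delta:=E_4^3-E_6^2=1728\,\eta^{24}$.

\begin{theorem}[{Milanov \cite[Theorems 2.3 and 2.4]{Mi}}]\label{t0}
In a neighborhood of $\Omega_{\rm small}$ there is a $W$-invariant holomorphic map $\Pi=(Q,t,\lambda)$ of the form
\begin{equation}\label{series}
Q=\frac{8}{27}\Big(\frac{2\pi}{y}\Big)^6\sum_{n=0}^\infty Q_n(\tau)\delta^{2n},\quad
t=-\frac{\delta^2y^2}{32},\quad
\lambda=2\Big(\frac{2\pi}{y}\Big)^2\sum_{n=0}^\infty\lambda_n(\tau)\delta^{2n},
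\end{equation}
such that $\Pi\circ Z=\operatorname{id}$ near $X\cap\{t=0\}$ for every branch of $Z$. Here $Q_0=\Delta$, $\lambda_0=E_4$, and $Q_n,\lambda_n\in\CC[E_2,E_4,E_6]$. Moreover, $\Pi(\Omega_{\rm small})=\CC^*\times\{0\}\times\CC$.
\end{theorem}

\subsection{The inverse of the period map}\label{sec:results}
Define a symmetric function $h(\tau_1,\tau_2)$ near the diagonal of $\HH^2$ by
\[
Q=2^{15}\pi^6y^{-6}e^{h},\qquad h(\tau,\tau)=24\log\eta(\tau).
\]
Then $G=v^6e^h$. Our first result expresses the inverse through this one function.

\begin{theorem}\label{t1}
a) The function $h$ satisfies
\begin{equation}\label{wave}
(\tau_1-\tau_2)^2\,\partial_{\tau_1}\partial_{\tau_2}h=-2\,\Phi_3(v^6e^h).
\end{equation}
Equivalently, $k:=h-12\log\eta(\tau_1)-12\log\eta(\tau_2)$ satisfies
\begin{equation}\label{integral}
k(\tau_1,\tau_2)=2\int_{\tau_1}^{\tau_2}\!\!\int_{\tau_1}^{b}
\frac{\Phi_3\big(G_0(a,b)\,e^{k(a,b)}\big)}{(a-b)^2}\,da\,db,
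\end{equation}
where $G_0(a,b)=-\pi^6(a-b)^6\eta(a)^{12}\eta(b)^{12}$.

b) We have
\begin{equation}\label{lambda}
\lambda=\frac{8\pi^2}{y^2}\Big((Dh)^2-(\partial_vh)^2-\frac{12}{v}\,\partial_vh+\frac{4}{v^2}\,\Phi_2(v^6e^h)\Big).
\end{equation}

c) The coefficients of $h=\sum_{n\geq 0} h_n(\tau)v^{2n}$ are determined by $h_0=24\log\eta$ and
\[
2n(2n-1)\,h_n=D^2h_{n-1}+2\,[v^{2n}]\,\Phi_3(v^6e^h),
\]
where $[v^{2n}]$ denotes the coefficient of $v^{2n}$. In particular, $\pi^{-2n}Q_n/\Delta$ and $\pi^{-2n}\lambda_n$ belong to $\QQ[E_2,E_4,E_6]$ and have weights $4n$ and $4n+4$.
\end{theorem}

For example,
\[
h_1=\frac{DE_2}{2},\qquad h_2=\frac{D^3E_2}{24},\qquad
h_3=\frac{D^5E_2}{720}+\frac{\eta^{24}}{30}.
\]

For $0<r\leq1$ put
\[
U_r=\big\{(\tau_1,\tau_2)\in\HH^2\ \big|\ |\tau_1-\tau_2|<r\,|\tau_1-\overline{\tau}_2|\big\},
\]
and let $\Omega_r\subset\CC^3$ be the image of $U_r\times\CC^*$. This is a connected $W$-invariant neighborhood of $\Omega_{\rm small}$. Note that $U_1=\HH^2$, and that $U_{1/2}$ consists of the pairs at hyperbolic distance less than $\log3$.

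\begin{theorem}\label{t2}
a) The map $\Pi$ extends to a $W$-invariant holomorphic map $\Omega_{1/2}\to B\times\CC$. The successive approximations for \eqref{integral}, starting from $0$, converge on $U_{1/2}$, and $|k|\leq\frac14$ there. In particular, the series \eqref{series} converge whenever $|\delta|<\Im\tau$.

b) The fibers of $\Pi$ in $\Omega_{1/2}$ are the $W$-orbits, and $\Pi$ identifies $\Omega_{1/2}/W$ with an open neighborhood of $\{t=0\}$ in $B\times\CC$.

c) The map $\Pi$ does not extend to a holomorphic map $\Omega_{3/5}\to B\times\CC$. The function $Q$ has no holomorphic extension at all to $\Omega_{2/3}$, and hence none to $\HH^2\times\CC^*$.
\end{theorem}

So the largest $r$ for which the inverse $\Omega_r\to B\times\CC$ exists lies in $[\frac12,\frac35)$. We have not determined its exact value. Near the cusp the inverse extends much further, and there our estimate is sharp. For a constant $C>0$ put
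\[
\Omega_{\rm cusp}=\big\{z\in\CC^3\ \big|\ z_3\neq0,\ \ |q|\,(|v|^2+C)^3<R\big\}.
\]

\begin{theorem}\label{t3}
Let $C$ be sufficiently large.

a) The map $\Pi$ extends to a holomorphic map $\Omega_{1/2}\cup\Omega_{\rm cusp}\to B\times\CC$. On $\Omega_{\rm cusp}$ we have
\begin{equation}\label{fourier}
h=2\pi\ii\,\tau+\sum_{d=1}^\infty f_d(v)\,q^d,
\end{equation}
where $f_d$ is an even polynomial of degree at most $6d-2$.

b) If $\epsilon$ is sufficiently small, then the image of this extension contains all of $B_\epsilon\times\CC$, and $\Omega(\epsilon)=W\cdot\Pi^{-1}(X_\epsilon)$.

c) Let $\{|\delta|<\varrho(\tau)\}\subset\HH\times\CC$ be the largest open set on which $\sum Q_n(\tau)\delta^{2n}$ converges locally uniformly. Then
\[
\pi^2\varrho(\tau)^2=|R/q|^{1/3}+O(1)\qquad\text{as }\Im\tau\to\infty .
\]
\end{theorem}

Part a) allows us to read equation \eqref{wave} in the opposite direction and to recover the Gromov--Witten invariants from $\eta$.

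\begin{corollary}\label{cor}
The series $\Phi_3$ is the only element of $x\CC[\![x]\!]$ for which \eqref{wave} has a formal solution \eqref{fourier} such that the $f_d$ are even polynomials and $h|_{v=0}=24\log\eta$. The solution is unique, and for all $d\geq1$
\begin{equation}\label{divisor}
\int_0^\infty e^{-dv}\,[q^d]\,\Phi_3(v^6e^h)\,\frac{dv}{v^2}=12\sum_{m|d}m .
\end{equation}
\end{corollary}

The case $d=1$ gives $N_1=1$ and $f_1=-(v^4+12v^2+24)$. This agrees with the coefficients of $q^2$ in the forms $Q_1,Q_2,Q_3$ listed in \cite{Mi}. The case $d=2$ gives $N_2=1$.

By Theorem \ref{t3}, b), for small $\epsilon$ every point of $B_\epsilon\times\CC$ is recovered by $\Pi$ from one of its periods. However, $\Omega_{\rm cusp}$ is not $W$-invariant, and the translates of $\Pi$ do not glue.

\begin{theorem}\label{t4}
Let $0<\epsilon\leq R$.

a) Every $W$-invariant holomorphic function on $\Omega(\epsilon)$ is an entire function of $z_2^2-4z_1z_3$. Thus $\mathcal{M}(\Omega(\epsilon),W)$ is the ring of entire functions of $t$, and the period map is not invertible in the sense of Section \ref{sec:ring}.

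b) The action of $W$ on $\Omega(\epsilon)$ is not properly discontinuous, and the map $X_\epsilon\to\Omega(\epsilon)/W$ is not injective.
\end{theorem}

\section{The wave equation}
In this section we prove Theorem \ref{t1}.

\subsection{The Laplace operator of the intersection form}
Let $\langle\ ,\ \rangle$ be the pairing of 1-forms on $\CC^3$ given by $\langle dz_i,dz_j\rangle=(e_i|e_j)$. Its Laplace operator is
\[
\Box=8(\partial_{z_1}\partial_{z_3}-\partial_{z_2}^2).
\]
We pull both back to $X$ by $Z$.

\begin{lemma}\label{le:laplace}
We have $\langle dt_2,dt_2\rangle=\lambda-F_{22}$ and $\Box\,t_2=-\frac12F_{222}$.
\end{lemma}
\begin{proof}
Use $(x_1,x_2,x_3)=(-\lambda,t_2,t_3)$ as local coordinates on $X$, and put $Z_a=(I^{(-1)}_a,1)$. By \eqref{connection},
\[
\partial_{x_i}Z_a=-(I^{(0)}_a,\phi_i),\qquad
\partial_{x_i}\partial_{x_j}Z_a=(I^{(1)}_a,\phi_i\bullet\phi_j).
\]
Comparing the first formula with the definition of $(a|b)$ gives
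\[
g^{ij}:=\langle dx_i,dx_j\rangle=(\phi^i,(\lambda-E\bullet)\phi^j).
\]
In particular, $g^{22}=\lambda-F_{22}$.

Put $\chi=\sum_i\phi_i\bullet\phi^i=F_{223}+F_{222}\,p+3p^2$. Then $\sum g^{ij}\phi_i\bullet\phi_j=(\lambda-E\bullet)\chi$. The chain rule and \eqref{connection} give
\[
0=\Box Z_a=\big((\theta-\tfrac12)I^{(0)}_a,\chi\big)-\sum_j(\Box x_j)\,(I^{(0)}_a,\phi_j).
\]
The operator $\theta$ is skew-symmetric and the vectors $I^{(0)}_a$ span $H$. Hence $\sum_j(\Box x_j)\phi_j=-(\theta+\frac12)\chi$. The coefficient of $p$ is the required formula.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
By analytic continuation we may work near a generic point of $\Omega_{\rm small}$ and assume that $\delta\neq0$. Then $(\tau_1,\tau_2,t)$ are local coordinates. The $\tau_i$ are the roots of $z_3x^2+z_2x+z_1$, and $32t=4z_1z_3-z_2^2$. Therefore
\[
d\tau_i=(-1)^i\,\frac{dz_1+\tau_i\,dz_2+\tau_i^2\,dz_3}{y\delta},
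\]
and
\[
\langle d\tau_1,d\tau_2\rangle=-\frac{4}{y^2}=\frac{\delta^2}{8t},\qquad
\langle dt,dt\rangle=t,\qquad
\langle d\tau_i,d\tau_i\rangle=\langle d\tau_i,dt\rangle=0 .
\]
The volume density of this metric is proportional to $t^{1/2}\delta^{-2}$, so
\[
\Box=t^{-1/2}\,\partial_t\,t^{3/2}\,\partial_t+\frac{\delta^2}{4t}\,\partial_{\tau_1}\partial_{\tau_2}.
\]

We have $t_2=h+6\log v-3\log t$. Since $t\,\Box\log v=\frac14$ and $t\,\Box\log t=\frac12$, we get $t\,\Box\,t_2=\frac14\delta^2\partial_{\tau_1}\partial_{\tau_2}h$. Lemma \ref{le:laplace} and \eqref{E-matrix} now give \eqref{wave}. The function $k$ is symmetric and vanishes on the diagonal, so its first derivatives vanish there too. Integrating \eqref{wave} twice gives \eqref{integral}.

Next, $\partial_{\tau_1}=\pi\ii(D+\partial_v)$ and $\partial_{\tau_2}=\pi\ii(D-\partial_v)$. The first formula of Lemma \ref{le:laplace} becomes
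\[
t\lambda-\Phi_2(G)=9+\frac{v^2}{4}\Big((Dh)^2-\Big(\partial_vh+\frac6v\Big)^2\Big).
\]
This is \eqref{lambda}, because $t=v^2y^2/(32\pi^2)$.

Finally, \eqref{wave} can be written as
\begin{equation}\label{wave-v}
v^2(D^2-\partial_v^2)h=-2\,\Phi_3(v^6e^h).
\end{equation}
The coefficient of $v^{2n}$ is the recursion in c). Recall that $Dh_0=E_2$, and that $D$ preserves $\QQ[E_2,E_4,E_6]$ and raises the weight by 2. By induction, $h_n$ is an element of this ring of weight $4n$ for all $n\geq1$. The statements about $Q_n$ and $\lambda_n$ follow from the definition of $h$ and from \eqref{lambda}.
\qed

\section{The genus-0 potential}

\subsection{Estimates for the coefficients}
The WDVV equation has the form (see \cite{DI,TW})
\begin{equation}\label{wdvv}
(27+2\Phi_1-3\Phi_2)\,\Phi_3=6\Phi_0-33\Phi_1+54\Phi_2+\Phi_2^2 .
\end{equation}
Write $\Phi_3=\sum m_dx^d$ and $(1-x)^{-1/2}=\sum c_dx^d$. Part a) of the next lemma is known, and part b) refines the comparison with Catalan numbers in \cite{DI} (see \cite[Section 3]{Zi} for both).

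\begin{lemma}\label{le:potential}
a) We have $|3\Phi_2(x)-2\Phi_1(x)|<27$ for $|x|<R$. The series $\Phi_2$ converges at $x=R$, while $\Phi_3(x)\to+\infty$ as $x\to R^-$.

b) We have $6^dm_d\leq\frac{32}{5}c_d$ for all $d\geq 1$, and $6\leq R<10$.
\end{lemma}
\begin{proof}
a) The series $\Phi_3$, the series $3\Phi_2-2\Phi_1$, and the right-hand side of \eqref{wdvv} have positive coefficients. This gives the inequality. Since $\Phi_2\leq3\Phi_2-2\Phi_1$ on $(0,R)$, we also get $\Phi_2(R)\leq 27$. If $\Phi_3$ were bounded on $(0,R)$, then $27+2\Phi_1-3\Phi_2$ would have a positive limit at $R$. Equation \eqref{wdvv} is a third order differential equation for $\Phi_0$, so it would continue $\Phi_0$ analytically through $R$. This contradicts Pringsheim's theorem.

b) For $d=1,2,3$ the numbers $6^dm_d$ are $3,\frac{12}5,\frac{243}{140}$, while the numbers $\frac{32}5c_d$ are $\frac{16}5,\frac{12}5,2$. Let $d\geq4$. The coefficient of $x^d$ in \eqref{wdvv} gives
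\[
\frac{3(d-1)(3d-1)(3d-2)}{d^3}\,m_d
=\sum_{a+b=d}\Big(\frac{3a-2}{a^2}+\frac1{ab}\Big)m_am_b
\leq4\sum_{a+b=d}\frac{m_am_b}{a+1},
\]
where $a,b\geq1$. For the inequality we used $\frac2{ab}\leq\frac1{a^2}+\frac1{b^2}$, the symmetry in $a$ and $b$, and $(3a-1)(a+1)\leq4a^2$.

Since $\sum_{a\geq0}c_ax^a/(a+1)=2(1-\sqrt{1-x})/x$, we have
\[
\sum_{a=1}^{d-1}\frac{c_ac_{d-a}}{a+1}=2c_{d+1}-c_d-\frac{c_d}{d+1}=\frac{d-1}{d+1}\,c_d .
\]
So the inductive step reduces to
\[
4\cdot\frac{32}{5}\leq\frac{3(d+1)(3d-1)(3d-2)}{d^3}=27-\frac{21}{d^2}+\frac6{d^3},
\]
which holds for $d\geq4$. It follows that $R\geq6$.

At $x=10$ the first term of $3\Phi_2-2\Phi_1$ is $5$, and each of the next four exceeds $6$. By a), $R<10$.
\end{proof}

The next lemma says that $G$ cannot reach $R$ through positive values. Put $P=e^h=\frac1{1728}\sum Q_n\delta^{2n}$, so that $G=v^6P$.

\begin{lemma}\label{le:barrier}
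Suppose that $P$ extends holomorphically to a domain $V\subset\CC^2$ containing the diagonal of $\HH^2$. Let $A\subset V$ be a connected set which meets this diagonal and on which $0\leq G<R$. Then $G\neq R$ on $\overline{A}\cap V$.
\end{lemma}
\begin{proof}
By \eqref{wave} and analytic continuation, the identity
\[
\delta^2\big(P\,\partial_{\tau_1}\partial_{\tau_2}P-\partial_{\tau_1}P\,\partial_{\tau_2}P\big)=-2P^2\,\Phi_3(G)
\]
holds on the component of $\{|G|<R\}$ containing $A$. Suppose that points of $A$ tend to a point of $V$ at which $G=R$. There $P\neq0$, so the right-hand side is unbounded by Lemma \ref{le:potential}, a). The left-hand side is bounded, which is a contradiction.
\end{proof}

\subsection{The discriminant}
In the next proof we use the powers of $E$ as a frame, as in the theory of regular $F$-manifolds \cite{DH}.

\begin{lemma}\label{le:simple}
a) The eigenvalues of $E\bullet$ are pairwise distinct at every point of $B$. The monodromy group of $Z$ on $X_\epsilon$ is $W$ for all $0<\epsilon\leq R$.

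b) If $\lambda=u(Q,t)$ is a local equation of the discriminant, then every local branch of $Z$ is a holomorphic function of $Q$, $t$ and $(\lambda-u)^{1/2}$.
\end{lemma}
\begin{proof}
a) By \eqref{E-matrix}, the determinant of the vector fields $1,E,E\bullet E$ in the flat frame is
\[
27+3tF_{22}-2t^2F_{23}=27+2\Phi_1(G)-3\Phi_2(G).
\]
It does not depend on $t_1$, and it does not vanish by Lemma \ref{le:potential}, a). So these fields form a frame on $\CC\times B$.

Let $u_i$ be the eigenvalues of $E\bullet$ and put $\mathcal D=\prod_{i<j}(u_i-u_j)^2$. This function is holomorphic, and it is non-zero for $t=0$. Where $\mathcal D\neq0$, the $u_i$ are canonical coordinates and $E^{\bullet n}=\sum u_i^n\partial_{u_i}$. Hence the three fields multiply $\mathcal D$ by $0$, $6$ and $4\operatorname{tr}(E\bullet)$ respectively. Therefore $d\mathcal D=\mathcal D\,\omega$ for a holomorphic 1-form $\omega$ on $\CC\times B$, and $\mathcal D$ has no zeros.

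It follows that $X_\epsilon\to B_\epsilon$ is a locally trivial fibration. Since $B_\epsilon$ deformation retracts onto $\{t=0\}$, the monodromy group is that of small quantum cohomology.

b) The equation for $I^{(-1)}$ with respect to $\lambda$ has a simple pole at $\lambda=u$. Its residue is $\varpi(\theta+\frac12)$, where $\varpi$ is the spectral projector of $E\bullet$. Since $\varpi$ is symmetric of rank one and $\theta$ is skew-symmetric, the residue has rank one and trace $\frac12$. It is therefore diagonalizable with eigenvalues $0,0,\frac12$. The claim follows from the Frobenius method with parameters.
\end{proof}

Thus $Z$ has values at every point of $B\times\CC$, including the points of the discriminant, and its values at a given point form one $W$-orbit.

\section{Extension to a tube}
This section contains the proof of Theorem \ref{t2}. Put $\mu(\tau)=\Im\tau\,|\eta(\tau)|^4$ and $\tau_0=\frac12(1+\sqrt{-3})$. We will use the bounds
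\begin{equation}\label{mu}
\mu(\tau_0)>0.355,\qquad \mu(\tau)<0.356\quad\text{for all }\tau\in\HH .
\end{equation}
The product formula gives $\mu(\tau_0)=0.3557\ldots$. For the second bound we may assume, by modular invariance, that $x=\Im\tau\geq\sqrt3/2$. Then
\[
\mu(\tau)\leq x\exp\Big(-\frac{\pi x}{3}+\frac{4}{e^{2\pi x}-1}\Big).
\]
The logarithmic derivative of the right-hand side is less than $\frac1x-\frac\pi3-8\pi e^{-2\pi x}$, which is negative at $x=\sqrt3/2$ and decreasing from there on. So the right-hand side is at most its value $0.3558\ldots$ at $x=\sqrt3/2$.

\subsection{Proof of Theorem \ref{t2}, a)}
Put $\sigma(\ell)=2\sinh(\ell/2)$, $L=\log3$, and $\sigma_0=\sigma(L)=2/\sqrt3$. If $a,b\in\HH$ are at hyperbolic distance $\ell$, then $|a-b|^2=\sigma(\ell)^2\Im a\Im b$. Hence, by \eqref{mu},
\begin{equation}\label{G0}
|G_0(a,b)|=\pi^6\sigma(\ell)^6\mu(a)^3\mu(b)^3\leq4.64\,\big(\sigma(\ell)/\sigma_0\big)^6 .
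\end{equation}

Let $\mathcal K$ be the set of holomorphic functions $f$ on $U_{1/2}$ with $|f|\leq\frac14$. For $f\in\mathcal K$ let $Tf$ be the right-hand side of \eqref{integral} with $f$ in place of $k$. Since $4.64\,e^{1/4}<6\leq R$, the integrand is holomorphic on $U_{1/2}$. We take the inner integral in the hyperbolic disk of radius $L$ around $b$, and the outer integral in the disk of radius $L$ around $\tau_1$. These disks are simply connected, so $Tf$ is a well-defined holomorphic function on $U_{1/2}$.

We claim that $Tf\in\mathcal K$. Let us integrate along the geodesic from $\tau_1$ to $\tau_2$. If $a$ and $b$ have arc length parameters $\ell'<\ell''$, then
\[
\frac{|da|\,|db|}{|a-b|^2}=\frac{d\ell'\,d\ell''}{\sigma(\ell''-\ell')^2}.
\]
Since the $m_d$ are positive, \eqref{G0} gives
\[
|Tf|\leq2\sum_{d=1}^\infty6^dm_d\,J_{6d},\qquad
J_n:=\sigma_0^{-n}\int_0^L(L-\ell)\,\sigma(\ell)^{n-2}\,d\ell .
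\]
The inequality $(\sigma^n)''\geq n(n-1)\sigma^{n-2}$ yields $J_n\leq\frac1{n(n-1)}$. For $n=6$ we use instead the identity $\sigma^4=2\cosh2\ell-8\cosh\ell+6$, which yields
\[
J_6=\frac{27}{64}\Big(3\log^23-\frac{32}9\Big)<0.02755 .
\]
By Lemma \ref{le:potential}, b), we have $6^dm_d\leq2$ for $d\geq3$. Therefore
\[
|Tf|\leq6J_6+\frac{24}{5}\cdot\frac{1}{132}+\sum_{d=3}^\infty\frac{4}{(6d-4)(6d+2)}
<0.1653+\frac2{55}+\frac1{21}<\frac14 .
\]

Put $k_n=T^n(0)\in\mathcal K$. If two functions differ by $O(\delta^m)$ along the diagonal, then their images under $T$ differ by $O(\delta^{m+6})$. Since $k=Tk$ near the diagonal, we get $k_n-k=O(\delta^{6n})$. So every locally uniform limit of a subsequence of $k_n$ has the same Taylor series along the diagonal as $k$. By Montel's theorem, $k_n$ converges to an extension of $k$ that belongs to $\mathcal K$.

On $U_{1/2}$ we have $|G|<6$, so \eqref{lambda} extends $\lambda$ as well. The symmetry in $\tau_1,\tau_2$ and the $W$-invariance persist by analytic continuation. Finally,
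\begin{equation}\label{ellipse}
|\tau_1-\overline\tau_2|^2=4(\Im\tau)^2+(\Re\delta)^2 .
\end{equation}
Hence $U_{1/2}$ contains $\{|\delta|<\Im\tau\}$, and the series \eqref{series} converge there.
\qed

\subsection{Proof of Theorem \ref{t2}, b)}
We first show that every $z\in\Omega_{1/2}$ is a value of $Z$ at $\Pi(z)$. The set $\Omega'=\Pi^{-1}(X)$ is the complement of a proper analytic subset, so it is connected and dense. Near a generic point of $\Omega_{\rm small}$ we have $Z\circ\Pi=\operatorname{id}$ for some branch of $Z$. Continuing this identity along paths proves the assertion for $z\in\Omega'$.

If $z\notin\Omega'$, let $V$ be a small ball around $z$. Since $V\cap\Omega'$ is connected, the identity holds on it for one of the two-valued functions in Lemma \ref{le:simple}, b). The assertion follows by continuity.

Hence points with the same image lie in one $W$-orbit, and $\Omega_{1/2}/W\to B\times\CC$ is injective. The group $W$ acts properly discontinuously on $\Omega_1$, so the quotient is a normal complex space of pure dimension 3. An injective holomorphic map from such a space to a 3-dimensional manifold is an open embedding. Its image contains $\{t=0\}$ by Theorem \ref{t0}.
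\qed

\subsection{Proof of Theorem \ref{t2}, c)}
We will show that either extension implies
\begin{equation}\label{absurd}
\Big(\frac{4\pi}{3}\,\mu(\tau_0)\Big)^6\leq R .
\end{equation}
This is impossible, because the left-hand side exceeds $10.8$ by \eqref{mu}, while $R<10$.

Suppose first that $\Pi$ extends to a map $\Omega_{3/5}\to B\times\CC$. Let $\gamma$ be a M\"obius map from the unit disk onto $\HH$ with $\gamma(0)=\tau_0$, so that $|\gamma'(0)|=2\Im\tau_0$. The pair $(\gamma(\zeta),\gamma(-\zeta))$ lies in $U_{3/5}$ if $2|\zeta|/(1+|\zeta|^2)<\frac35$, that is, if $|\zeta|<\frac13$. On this disk $|G|<R$, and the coefficient of $\zeta^6$ in $G$ has absolute value $(4\pi\mu(\tau_0))^6$. Cauchy's inequality gives \eqref{absurd}.

Suppose now only that $Q$ extends to $\Omega_{2/3}$. Then $P$ extends to $U_{2/3}$. Fix $r\in(\frac12,\frac23)$. We map the sector
\[
\Sigma=\{w\in\HH\ |\ |\Re w|<r|w|\},
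\]
together with its two boundary rays, into $U_{2/3}$ by $(\tau_1,\tau_2)=(\frac12-\overline w,\frac12+w)$. On $\Sigma$ the number $\delta=-2\Re w$ is real and $q$ is negative. By Theorem \ref{t1}, c), $P$ is real near the imaginary axis, and hence on all of $\Sigma$. On the axis $P=\eta^{24}<0$ and $G=0$.

Let $A$ be the component of $\{w\in\Sigma\ |\ P<0,\ G<R\}$ that contains the axis. On $A$ we have $G=\pi^6\delta^6|P|\geq0$. Put
\[
u(w)=\log\frac{(2\pi r|w|)^6\,|P|}{R}.
\]
Equation \eqref{wave} holds along $A$ by analytic continuation. It gives $\partial_w\partial_{\overline w}u=2\Phi_3(G)/\delta^2\geq0$, so $u$ is subharmonic on $A$.

At a boundary point of $A$ inside $\Sigma$ we have $G\neq R$ by Lemma \ref{le:barrier}. So $P=0$ there, and $u\to-\infty$. At a boundary point on one of the two rays we have $|\delta|=2r|w|$, so $\limsup u\leq0$.

Moreover, $u$ is bounded above on $A$. Indeed, if $|\Re w|\geq|w|/2$, then $(2\pi r|w|)^6|P|\leq(2r)^6G$. If $|\Re w|<|w|/2$, then part a) gives $|P|\leq e^{1/4}|\eta(\tau_2)|^{24}$, so $|w|^6|P|$ is bounded by \eqref{mu}.

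By the extended maximum principle (see \cite[Section 3.6]{Ra}), the two remaining boundary points $0$ and $\infty$ may be ignored, and $u\leq0$ on $A$. At $w=\sqrt{-3}/2$ we get $(2\pi r\mu(\tau_0))^6\leq R$. Letting $r\to\frac23$ gives \eqref{absurd}.
\qed

\section{The period map near the cusp}

\subsection{Expansion at $\lambda=\infty$}
Put $\kappa=tQ^{1/3}$ and $s=Q^{1/3}/\lambda$, so that $G=\kappa^3$. By \eqref{scaling}, the coordinates $\tau$ and $\delta^2$ of $Z$ depend only on $\kappa$ and $\log s$. The point of the next lemma is that it is uniform up to the boundary of $B$.

\begin{lemma}\label{le:infinity}
There are $s_0>0$ and holomorphic functions $\alpha,\beta$ on $\{|\kappa|^3<R,\ |s|<s_0\}$, both uniformly $O(s)$, with the following property. The region $0<|s|<s_0$ does not meet the discriminant, and on it the branch \eqref{periods} of $Z$ satisfies
\[
y^2=8\pi^2\lambda^{-1}e^{\alpha},\qquad
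\frac{2\pi\ii\,\tau}{3}=\log\frac s4+\beta .
\]
\end{lemma}
\begin{proof}
We may assume that $t_2=0$, so that $t=\kappa$ and $\lambda=1/s$. By \eqref{periods}, $\widetilde I^{(m)}_{p^2}$ is a constant multiple of $\lambda^{-m-3/2}p^2$, and
\[
\widetilde I^{(m)}_p-3\log\lambda\cdot\widetilde I^{(m)}_{p^2}\ \in\ \CC\,\lambda^{-m-1/2}p+\CC\,\lambda^{-m-3/2}p^2 .
\]
We have $(S_0p,1)=0$, and $(S_1p,1)=t_2=0$ by the string equation. Therefore
\[
Z_3=\lambda^{-1/2}A_3(\kappa,s),\qquad
Z_2=\lambda^{-1/2}A_2(\kappa,s)+c\,Z_3\log\lambda,
\]
where $c$ is a constant and the $A_i$ are power series in $s$ whose constant terms do not depend on $\kappa$. For $\kappa=0$, the formulas in \cite[Section 4.4]{Mi} give
\begin{equation}\label{leading}
\lambda Z_3^2=8\pi^2+O(s),\qquad 2\pi\ii\,\tau=\log(s^3/64)+O(s).
\end{equation}

For $i,j\in\{2,3\}$, the series $F_{ij}$ in $\kappa$ has non-negative coefficients and converges at $\kappa=R^{1/3}$, by Lemma \ref{le:potential}, a). So $E\bullet$ is bounded. Choose $\Lambda$ such that $\|(\lambda-E\bullet)^{-1}\|\leq1$ for $|\lambda|\geq\Lambda$ and all $\kappa$. The point $\lambda=\infty$ is then the only singularity of \eqref{connection} in $|\lambda|\geq\Lambda$, and it is Fuchsian. Hence the $A_i$ are holomorphic for $|s|\leq1/\Lambda$.

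Let $|\lambda|=\Lambda$ and $|\arg\lambda|\leq\pi$, and consider the equation
\[
\partial_tI^{(-1)}_a=-p^2\bullet(\lambda-E\bullet)^{-1}(\theta+\tfrac12)I^{(-1)}_a
\]
on the segment $[0,\kappa]$. The non-constant entries of $p^2\bullet$ are the $F_{ij3}$ with $i,j\in\{2,3\}$. The integral of $|F_{ij3}|$ over the segment is at most the value of $F_{ij}$ at $R^{1/3}$. By Gronwall's inequality, $A_2$ and $A_3$ are bounded on $|s|=1/\Lambda$, uniformly in $\kappa$.

The Schwarz lemma now gives $A_i(\kappa,s)=A_i(0,0)+O(s)$ uniformly. Since $y=Z_3$ and $\tau=-Z_2/(2Z_3)$, the estimates \eqref{leading} hold uniformly in $\kappa$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
a) Write $q^{1/3}=e^{2\pi\ii\tau/3}$. By Rouch\'e's theorem, if $|q|$ is small, then the equation $se^{\beta(\kappa,s)}=4q^{1/3}$ has a unique small solution $s=s(\kappa,\tau)$. It is holomorphic, and it is $O(|q|^{1/3})$ uniformly in $\kappa$.

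The relation $v^2=32\pi^2t/y^2$ holds on all of $X$ by analytic continuation. By Lemma \ref{le:infinity} it takes the form
\begin{equation}\label{xi}
v^2q^{1/3}=\xi(\kappa,\tau):=\kappa\,e^{\beta-\alpha},\qquad
|\xi(\kappa,\tau)-\kappa|\leq C_1|q|^{1/3},
\end{equation}
for some constant $C_1$. The inequality that defines $\Omega_{\rm cusp}$ can be written as
\[
|v^2q^{1/3}|+C|q|^{1/3}<R^{1/3}.
\]
Choose $C\geq C_1$ so large that this forces $|q|$ to be as small as required above.

We apply Rouch\'e's theorem again, on circles of radius close to $R^{1/3}$. It shows that for $z\in\Omega_{\rm cusp}$ the equation in \eqref{xi} has exactly one solution $\kappa$ with $|\kappa|^3<R$, and that this solution is holomorphic in $(\tau,v^2)$. Put
\[
\lambda=8\pi^2y^{-2}e^{\alpha},\qquad Q=(s\lambda)^3,\qquad t=-\delta^2y^2/32 .
\]
This defines a holomorphic map $\Omega_{\rm cusp}\to X$ such that $z$ is a value of $Z$ at the image of $z$. By Theorem \ref{t0}, the map agrees with $\Pi$ near $\delta=0$. For fixed $\tau$ and $y$, both $\Omega_{\rm cusp}$ and $\Omega_{1/2}$ are star-shaped in $\delta$ (see \eqref{ellipse}). So the two maps agree on the whole intersection.

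On $\Omega_{\rm cusp}$ we have
\begin{equation}\label{h-cusp}
h-2\pi\ii\,\tau=3(\alpha-\beta)=O(|q|^{1/3}).
\end{equation}
This function is 1-periodic in $\tau$, because it is so near $\delta=0$. Hence it has an expansion \eqref{fourier} with even entire coefficients. Cauchy's inequality on the disk $|q|<R(|v|^2+C)^{-3}$ gives $f_d(v)=O((|v|^2+C)^{3d-1})$. So $f_d$ is a polynomial of degree at most $6d-2$.

b) By \eqref{xi}, there is $s_1>0$ such that $\Pi(\Omega_{\rm cusp})$ contains all points with $|\kappa|<1$ and $|s|<s_1$. The set $\Pi(\Omega_{1/2})$ is open and invariant under the scaling \eqref{scaling}. It contains the compact set $\{Q=1,\ t=0,\ |\lambda|\leq1/s_1\}$. Therefore, for small $\epsilon$, it contains all points with $|\kappa|^3<\epsilon$ and $|\lambda Q^{-1/3}|\leq1/s_1$. Together the two images cover $B_\epsilon\times\CC$. The formula for $\Omega(\epsilon)$ follows, because the values of $Z$ at $\Pi(z)$ form the orbit $Wz$.

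c) Part a) gives $\pi^2\varrho(\tau)^2\geq|R/q|^{1/3}-C$. Suppose that $\Im\tau$ is large and $\pi^2\varrho(\tau)^2>|R/q|^{1/3}+C_1$. For this fixed $\tau$ let
\[
A=\{(\tau,\delta)\ |\ v^2q^{1/3}=\xi(\kappa,\tau)\ \text{for some}\ \kappa\in[0,R^{1/3})\}.
\]
This set is connected and meets the diagonal. By \eqref{xi}, its closure is a compact subset of the domain of convergence of $P$. The identity $v^6P=\kappa^3$ holds for small $\kappa$, and hence along all of $A$. So $G=R$ at some point of $\overline A$, which contradicts Lemma \ref{le:barrier}.
\qed

\subsection{Proof of Corollary \ref{cor}}
For a series \eqref{fourier}, equation \eqref{wave-v} and the initial condition say that
\[
(d^2-\partial_v^2)f_d=-2v^{-2}\,[q^d]\,\Phi_3(v^6e^h),\qquad
f_d(0)=-\frac{24}{d}\sum_{m|d}m .
\]
For an even polynomial $f$, the integral of $e^{-dv}(d^2f-f'')$ over $v>0$ equals $d\cdot f(0)$. This proves \eqref{divisor}.

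The coefficient $[q^d]\,\Phi_3(v^6e^h)$ is the sum of $m_dv^{6d}$ and of terms that involve only $m_j$ and $f_j$ with $j<d$. So \eqref{divisor} determines $m_d$ from the earlier data. The operator $d^2-\partial_v^2$ is invertible on polynomials, so $f_d$ is determined too. Existence follows from Theorems \ref{t1} and \ref{t3}.
\qed

\subsection{Proof of Theorem \ref{t4}}
By \eqref{h-cusp}, we have $G=O(|v^6q|)$ on $\Omega_{\rm cusp}$. So for small $\epsilon'>0$ the domain $\Omega(\epsilon)$ contains every $z$ with $z_3\neq 0$ whose pair $(\tau_1,\tau_2)$ lies in
\[
V=\{(\tau_1,\tau_2)\in\CC^2\ |\ |q|\,(|v|^2+C)^3<\epsilon'\}.
\]
Let $V^*$ be the complement of the diagonal in $V$. It is connected and symmetric. Fix $Y>3$ so large that $V^*$ contains the bidisk
\[
K=\{|\tau_1|\leq2,\ \ |\tau_2-Y\ii|\leq1\}.
\]
This is possible because on $K$ we have $\Im\tau\geq(Y-3)/2$ and $0<|\delta|\leq Y+3$. Note that $\tau_1$ is allowed to be real.

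a) Let $f$ be a $W$-invariant holomorphic function on $\Omega(\epsilon)$, and fix $t\neq0$. On the quadric $z_2^2-4z_1z_3=-32t$, the pair $(\tau_1,\tau_2)$ determines $y$ up to a sign, and $-1\in W$. So $f$ defines a symmetric holomorphic function $\varphi$ on $V^*$. It satisfies
\[
\varphi(g\tau_1,g\tau_2)=\varphi(\tau_1,\tau_2),\qquad g\in\operatorname{SL}_2(\ZZ),
\]
whenever both pairs lie in $V^*$.

Let $x\in(0,1)$ be irrational. Choose matrices
\[
g_n=\begin{bmatrix}a_n&b_n\\c_n&d_n\end{bmatrix}\in\operatorname{SL}_2(\ZZ),\qquad
c_n\to\infty,\quad -\frac{d_n}{c_n}\to x,\quad 0\leq a_n<c_n .
\]
After passing to a subsequence, $a_n/c_n\to x'\in[0,1]$. For $w\in\HH$ we have
\[
g_nw=\frac{a_n}{c_n}-\frac1{c_n(c_nw+d_n)}\to x',\qquad
g_n^{-1}w=-\frac{d_n}{c_n}+\frac1{c_n(a_n-c_nw)}\to x .
\]
Put $x_n=g_n^{-1}(Y\ii)$, and let $|w-Y\ii|\leq1$. For large $n$ the pairs $(x_n,w)$ and $(g_nw,Y\ii)$ lie in $K$. Invariance and symmetry give
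\begin{equation}\label{contract}
\varphi(x_n,w)=\varphi(g_nw,Y\ii).
\end{equation}
In the limit $\varphi(x,w)=\varphi(x',Y\ii)$, which does not depend on $w$.

Since $x$ was an arbitrary irrational number in $(0,1)$, we get $\partial_{\tau_2}\varphi=0$ on $K$, and hence on $V^*$. By symmetry, $\varphi$ is constant. Thus $f=f_0(t)$ over $V^*$, where $f_0$ is holomorphic on $\CC^*$. The function $f_0$ is bounded near $0$, because $V$ meets the diagonal. So $f_0$ is entire, and $f=f_0(t)$ on the connected set $\Omega(\epsilon)$. Conversely, every entire function of $t$ is modular.

b) The pairs in \eqref{contract} show that infinitely many elements of $W$ map a point of the quadric lying over $K$ to another such point. These points form a compact subset of $\Omega(\epsilon)$, so the action is not properly discontinuous.

Suppose that $X_\epsilon\to\Omega(\epsilon)/W$ were injective. Since $Z$ is locally biholomorphic, the coordinate $Q$ would then define a $W$-invariant holomorphic function on $\Omega(\epsilon)$. This contradicts a).
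\qed

\end{document}
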